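# Global Stability and Slow Relaxation of Band States in Globally Coupled Tent Maps

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the limit of large system size, globally coupled tent maps possess a continuum of periodic band states. For a dense set of slopes $s$, which contains all band merging points, I prove that at weak coupling these states are nonlinearly stable and that every density of bounded variation converges to one of them. The distance from the limit is $O(e^{-\gamma\sqrt n})$ with $\gamma^2=2\ln s\,[\ln(1/|\epsilon|)+O(1)]$, where $\epsilon$ is the coupling. At each band merging point a matching lower bound holds on an open set of initial densities. The relaxation is therefore not exponential, although the maps are uniformly expanding.

# 1 Introduction

A large population of chaotic elements may move collectively even when its members are not synchronized [1, 2]. To decide whether it does, one has to know the attractors of a nonlinear evolution equation for densities. For weakly coupled smooth expanding maps there is a single fixed point, and it is approached exponentially fast [3, 4, 5] (see [6] for a review). That theory uses mixing and smoothness of the densities. Both fail for tent maps in the band regime.

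The model is

$$x_{n+1}^{(i)}=(1-\epsilon)f(x_n^{(i)})+\epsilon h_n,\qquad h_n=\frac1N\sum_{j=1}^N f(x_n^{(j)}),\qquad f(x)=1-a|x| . \tag{1}$$

Put $s=(1-\epsilon)a$ and $\eta=\epsilon a$. Let $L_b$ be the Frobenius–Perron operator of $T_b(x)=b-s|x|$. The infinite system is described by

$$\rho_{n+1}=L_{b_n}\rho_n,\qquad b_n=1-\eta m_n,\qquad m_n=\int|x|\rho_n(x)\,dx, \tag{2}$$

with $h_n=1-am_n$. I fix $s\in(1,2)$ and take $\eta$ small and of either sign. Then $I=[-2/s,2/s]$ is mapped into itself. A *density* means a probability density of bounded variation supported in $I$. The total variation on $\mathbb R$ is written $\|\cdot\|$, and the $L^1$ norm $\|\cdot\|_1$.

The map $T_1$ has $P$ chaotic bands, where $P$ is the power of two with $\sqrt2<s^P\le2$. Just [7, 8] constructed a continuum of period $P$ solutions of eq.(2), labelled by the masses of the bands. In [7] he argued from a formal linearization that they are stable at Markov slopes, and he suggested from simulations that the stability is global.

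Later work showed that the slope matters. Ershov and Potapov [9] predicted persistent oscillations at arbitrarily weak coupling. Nakagawa and Komatsu [10] observed such oscillations even at some Markov slopes. They found none at the *silver* slopes, the dense subset of $(\sqrt2,2)$ where the critical orbit lands on a fixed point. Linear stability at these slopes was derived in [8, 11], and Keller [3] proved that there is no collective motion there at weak coupling. His theorem is the closest rigorous result, and it concerns the mixing case $P=1$. I know of no earlier proof of stability for the band states, and of no lower bound on the speed of relaxation.

Let $c_j=T_1^j(1)$ be the critical orbit. I call $s$ *admissible* if, for some $j_0$,

$$c_{j+P}=c_j\qquad (j\ge j_0). \tag{3}$$

By renormalization (appendix A) this means that $s^P$ is silver or that $s^P=2$. Admissible slopes are therefore dense in $(1,2)$ and include all band merging points. For these slopes I prove global convergence and nonlinear stability. At band merging I also determine the speed. On an open set of initial densities and for large $n$,

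$$\sup_{t\ge n}|h_t-h_t^\infty|=\exp\Big(-\sqrt{2n\,\ln s\,\big[\ln(1/|\epsilon|)+O(1)\big]}\Big), \tag{4}$$

where $h^\infty$ is the limiting periodic field and the $O(1)$ term is bounded in terms of $s$ alone.

The mechanism is an echo. A change of the field displaces a discontinuity of the density by some amount $D$. The displacement becomes macroscopic after $\log_s(1/|D|)$ steps, and then causes a new displacement of order $\eta D$. Successive echoes are smaller, but they take longer to arrive.

Section 2 reduces eq.(2) to one inequality for these displacements. Section 3 proves stability and the upper bound, and section 4 proves the lower bound. Auxiliary computations are in the appendices.

# 2 Response of the density

From now on $s$ is admissible and $|\eta|$ is sufficiently small. Constants $C$ and $O(\cdot)$ depend only on $s$ unless stated otherwise. No $c_j$ vanishes (appendix A). Let $4\kappa$ be the least distance between distinct points of the finite set $\{0,c_0,c_1,\dots\}$. For any sequence write $\nabla v_n=v_n-v_{n-P}$.

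*Jumps*: Expansions of the density into step functions were used in [9, 12, 8]. For a general density, differentiation of $L_b\rho$ gives the identity of measures

$$(L_b\rho)'=-\frac1s\,(T_b)_*\big(\operatorname{sgn}(x)\,\rho'\big)-\frac2s\,\rho(0)\,\delta_b , \tag{5}$$

where $\operatorname{sgn}0=0$ and $\rho(0)$ is the mean of the one-sided limits. So at time $k$ a jump of height $w_k=2\rho_{k-1}(0)/s\ge0$ is born at $x_{k,k}=b_{k-1}$, with sign $\sigma_{k,k}=1$. It evolves by

$$x_{k,n+1}=T_{b_n}(x_{k,n}),\qquad \sigma_{k,n+1}=-\sigma_{k,n}\operatorname{sgn}x_{k,n}.$$

Iteration of eq.(5) yields

$$-\rho_n'=\sum_{k=1}^n w_k\sigma_{k,n}s^{k-n}\delta_{x_{k,n}}+r_n,\qquad |r_n|(\mathbb R)\le s^{-n}\|\rho_0\| . \tag{6}$$

It follows (appendix A) that, for a constant $M=M(s)$,

$$\|\rho_n\|\le M+Cs^{-n/2}\|\rho_0\| . \tag{7}$$

A *periodic state* is a solution of eq.(2) with $\rho_{n+P}=\rho_n$. At least one exists, namely the invariant density of $T_1$ rescaled as in [7]. By eq.(7) every periodic state has variation at most $M$.

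Fix a periodic state $\rho^*$, and consider a solution with

$$\rho_0=\rho_0^*+g,\qquad \|\rho_0\|\le M+1 .$$

The function $g$ need not be small, so after a shift of time this covers every solution. Set $\rho_n=\rho_n^*$ and $b_n=b_n^*$ for $n<0$. Then $w_n\le C$, $\|\rho_n\|\le C$ and $\nabla b_n=-\eta\nabla m_n$ for all $n\in\mathbb Z$. Apply eq.(6) to $\rho^*$ from the remote past, and leave only $g'$ in the remainder. With the step function $H$ one obtains, uniformly in $x$ and for all $n\in\mathbb Z$,

$$\rho_n(x)=\sum_{k\le n}w_k\sigma_{k,n}s^{k-n}H(x_{k,n}-x)+O(s^{-|n|}\|g\|). \tag{8}$$

*Reference orbits*: Let $\sigma_0=1$ and $\sigma_{j+1}=-\sigma_j\operatorname{sgn}c_j$. The kneading series factorizes as

$$\Theta(z)=\sum_{j\ge0}\sigma_j(z/s)^j=(1-z^P)\Lambda(z),\qquad \Lambda(z)=\sum_{j\ge0}\lambda_jz^j , \tag{9}$$

where $|\lambda_j|\le Cs^{-j}$ and $\Lambda$ has no zero in $|z|\le1$ (appendix A). Fix $\theta=s^{-\nu}$ with $0<\nu<1$ such that $\Lambda$ has no zero in $|z|\le1/\theta$.

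The points

$$y_j(n)=-\sigma_j\sum_{i\ge1}\sigma_{j+i}s^{-i}b_{n+i-1} \tag{10}$$

form the unique bounded solution of $y_{j+1}(n+1)=b_n-s\operatorname{sgn}(c_j)\,y_j(n)$. For $b\equiv1$ they equal $c_j$, so $|y_j(n)-c_j|\le C|\eta|\le\kappa$. They depend on $j$ only through the point $c_j$.

The jump born at time $k$ misses its reference position by

$$D_k=b_{k-1}-y_0(k)=\sum_{i\ge0}\sigma_is^{-i}b_{k-1+i}=-\sum_{i\ge0}\lambda_i\nabla b_{k-1+P+i}. \tag{11}$$

This is a time dependent version of the sum whose vanishing defines horizontal perturbations in [13]. One has $|D_k|\le C|\eta|\le\kappa$. For $k\le0$ also $|D_k|\le Cs^k$, because $\nabla b_t=0$ for $t<0$.

Define the *escape time* $e_k=k+\log_s(\kappa/|D_k|)\in[k,\infty]$. By induction on $n$,

$$\sigma_{k,n}=\sigma_{n-k},\qquad x_{k,n}=y_{n-k}(n)+\sigma_{n-k}s^{n-k}D_k\qquad(k\le n\le e_k), \tag{12}$$

since in this range $x_{k,n}$ is within $2\kappa$ of $c_{n-k}$ and has the same sign.

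*Decomposition of the density*: All errors will be measured by

$$E_n=\theta^{|n|}\|g\|+\sum_{k\in\mathbb Z}w_k|D_k|\,\theta^{|n-e_k|},\qquad u_n=\sum_{t\in\mathbb Z}s^{-|n-t|}|\nabla b_t| . \tag{13}$$

Both sums are finite. Since $E_{n+j}\le\theta^{-|j|}E_n$, the convolution of $E$ with a fixed kernel of size $O(\theta_0^{|j|})$, $\theta_0<\theta$, is $O(E_n)$. Eqs.(10) and (11) give $|D_n|+|\nabla y_j(n)|\le Cu_n$.

Now move each jump in eq.(8) to its reference position and give it its reference sign. A jump with $e_k<n$ has height $w_ks^{k-n}=\kappa^{-1}w_k|D_k|s^{e_k-n}$, so all such jumps together cause an error $O(E_n)$. For the others eq.(12) applies. Hence, in $L^1(I)$,

$$\rho_n=\bar\rho_n+\sum_{k:\,k\le n\le e_k}w_kD_k\chi_{k,n}+O(E_n), \tag{14}$$

$$\bar\rho_n(x)=\sum_{j\ge0}w_{n-j}\sigma_js^{-j}H(y_j(n)-x). \tag{15}$$

Here $\chi_{k,n}$ is the uniform probability density between $y_{n-k}(n)$ and $x_{k,n}$. I call this interval a *sliver*. Its length is $\kappa s^{n-e_k}$. Terms with $D_k=0$ are omitted.

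To the left of $I$ the density vanishes. Evaluating eq.(8) there gives

$$\sum_{i\ge0}\lambda_i\nabla w_{n-i}=\sum_{j\ge0}\sigma_js^{-j}w_{n-j}=O(E_n).$$

The Taylor coefficients of $1/\Lambda$ are $O(\theta_0^j)$ for some $\theta_0<\theta$. Inverting the convolution and inserting the result into eq.(15), one finds

$$|\nabla w_n|\le CE_n,\qquad \|\nabla\bar\rho_n\|_{L^1(I)}\le C(E_n+u_n). \tag{16}$$

*The echo inequality*: Eq.(14) and the length of the slivers give

$$m_n=\int_I|x|\bar\rho_n\,dx+S_n+O(E_n),\qquad S_n=\sum_{k:\,k\le n\le e_k}w_kD_k|y_{n-k}(n)| . \tag{17}$$

The difference $S_n-S_{n-P}$ contains three kinds of terms.

1. The boundedly many terms with $k>n-P-j_0$ contribute $O(u_n)$.
2. The terms with $n-P\le e_k<n$ contribute $O(E_n)$.
3. Every other term occurs in both sums. By eq.(3), $y_{n-k}=y_{n-k-P}$, so the factor $|y|$ changes only by $O(u_n)$. These terms have $|D_k|\le\kappa s^{k-n}$, and together they contribute $O(u_n)$.

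With eq.(16) it follows that $|\nabla b_n|\le C|\eta|(u_n+E_n)$.

To eliminate $u_n$, let $\omega>0$ and $Q=\sup_n|\nabla b_n|/(E_n+\omega)<\infty$. Then $u_n\le CQ(E_n+\omega)$, so $Q\le C|\eta|(Q+1)$ and thus $Q\le C|\eta|$. Letting $\omega\to0$ gives

$$|D_n|+u_n\le C|\eta|\,E_n\qquad(n\in\mathbb Z). \tag{18}$$

Apart from the initial transient, a new displacement is thus controlled by the jumps which escape at about the same time.

# 3 Stability of the periodic states

*Theorem 1*: Let $s$ be admissible. There are $C_0,\eta_0>0$, depending only on $s$, such that the following holds for $0<|\eta|<\eta_0$.

(a) For every initial density there is a periodic state $\rho^\infty$ with

$$\|\rho_n-\rho_n^\infty\|_1\le Ae^{-\gamma_-\sqrt n},\qquad \gamma_-^2=2\ln s\,\ln\frac1{C_0|\eta|}. \tag{19}$$

The constant $A$ depends only on $s$, $\eta$ and a bound for $\|\rho_0\|$.

(b) For every periodic state $\rho^*$ and every density $\rho_0$ with $\|\rho_0-\rho_0^*\|\le1$,

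$$\sup_{n\ge0}\|\rho_n-\rho_n^*\|_1\le C_0\|\rho_0-\rho_0^*\| . \tag{20}$$

Each time step is continuous in $L^1$. The uniformity in (a) therefore also makes every periodic state Lyapunov stable in $L^1$, within any set of densities of uniformly bounded variation.

By eq.(7) it suffices to prove the theorem in the setting of section 2.

*Convergence*: Sum eq.(18) over $n\le\bar n$ and use $e_k\ge k$. This gives

$$\sum_{n\le\bar n}|D_n|\le C|\eta|\Big(\|g\|+\sum_{k\le\bar n}|D_k|+\sum_{k>\bar n}|D_k|\theta^{k-\bar n}\Big).$$

The left hand side is finite, and the last sum is bounded uniformly in $\bar n$. Hence $\sum|D_n|$ converges. Summing eq.(18) over all $n$ then gives

$$\sum_n|D_n|\le C|\eta|\,\|g\|,\qquad \sum_nE_n\le C\|g\| . \tag{21}$$

Put $F(n)=\sum_{t\ge n}E_t$. By eqs.(16) and (18), the sequences $b_n$ and $\bar\rho_n$ converge along each residue class modulo $P$. Call the limits $b_n^\infty$ and $\rho_n^\infty$. The slivers in eq.(14) have total mass at most $\sum_{e_k\ge n}w_k|D_k|\le CF(n)$. Therefore

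$$\|\rho_n-\rho_n^\infty\|_1\le CF(n)\le C\|g\|\qquad(n\in\mathbb Z). \tag{22}$$

The limit has bounded variation by eq.(7). It solves eq.(2), because $L_b$ does not increase the $L^1$ norm and

$$\|L_b\rho-L_{b'}\rho\|_1\le C|b-b'|\,\|\rho\| . \tag{23}$$

For negative $n$, eq.(22) bounds the distance between $\rho^*$ and $\rho^\infty$. The triangle inequality now proves (b).

*The rate*: One has $\sum_{t\ge n}\theta^{|t-e_k|}\le C\min(1,\theta^{n-e_k})$ and $\theta^{n-e_k}=\theta^{n-k}(\kappa/|D_k|)^\nu$. So for any integers $n$ and $t$, with $n_+=\max(n,0)$,

$$F(n)\le C\Big(\theta^{n_+}\|g\|+\sum_{k\ge t}w_k|D_k|+\sum_{k<t}w_k|D_k|^{1-\nu}\theta^{n-k}\Big). \tag{24}$$

Given $R>1$, define $\gamma$ by $\gamma^2=2\ln s\,\ln R$, and introduce the envelope

$$\psi(x)=e^{-\gamma\sqrt{\max(x,\ell)}},\qquad K(x)=\log_s(1/\psi(x)).$$

As $x\to\infty$, the quantity $\gamma\big(\sqrt{x\pm K(x)+O(1)}-\sqrt x\big)$ tends to $\pm\ln R$. Let $W$ be a positive integer with $e^{1/W}\le\theta^{-1/2}$. For $\ell$ large enough, depending on $R$ and $W$,

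$$|(\ln\psi)'|\le1/W,\qquad \psi(x-K(x)-1)\le2R\,\psi(x)\quad(x\in\mathbb R), \tag{25}$$

$$\psi(x+K(x)-W)\le2\psi(x)/R\quad(x\ge\ell). \tag{26}$$

For $\omega>0$ let $Q\ge1$ be the least number with $\sum_{k\ge n}|D_k|\le Q(\psi(n)+\omega)$ for all $n$. In eq.(24) take $t=\lfloor n-K(n)\rfloor$, so that $\theta^{n-t}\le\psi(t)^\nu$. By eq.(25) the last sum is dominated by a geometric series, and both sums are at most $CQ(\psi(t)+\omega)$. Also $\theta^{n_+}\le\psi(n)/\psi(0)$. Hence

$$F(n)\le C\big(1/\psi(0)+RQ\big)(\psi(n)+\omega).$$

Eq.(18) now gives $Q\le1+C/\psi(0)+C_1|\eta|RQ$ with $C_1=C_1(s)$. Choose $R=1/(2C_1|\eta|)$. Then $Q$ is bounded independently of $\omega$, so $F(n)$ is at most a constant, depending on $s$ and $\eta$, times $\psi(n)$. With eq.(22) this proves (a). ∎

# 4 Relaxation at the band merging points

*Bands*: Let $s^P=2$ with $P\ge2$. The renormalization formulas in appendix A give the familiar band structure.

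- The intervals $B_i$ with endpoints $c_i$ and $c_{i+P}$, $0\le i<P$, have disjoint interiors, and $\operatorname{sgn}(c_i-c_{i+P})=\sigma_i$.
- The central band $B_{P-1}$ is symmetric about $0$.
- For $j\ge P$ one has $c_{j+P/2}=c_j$, and two bands meet at this point.

With $\tau_j=\sigma_{j\bmod P}$, the same formulas give

$$\sigma_j=-\tau_j\quad(j\ge P),\qquad \lambda_j=\tau_js^{-j}\quad (j\ge 0). \tag{27}$$

The moving bands $B_i(n)$, with endpoints $y_i(n)$ and $y_{i+P}(n)$, have the same contacts, and the central one is again symmetric. The map $T_{b_n}$ sends $B_i(n)$ onto $B_{i+1}(n+1)$ for $i<P-1$. It sends the central band onto $B_0(n+1)$ with the right endpoint displaced by $D_{n+1}$.

In eq.(15) replace $w_{n-j}$ by $w_{n-(j\bmod P)}$. By eq.(16) this costs $O(E_n)$. The series can then be summed using eq.(27) and $s^P=2$. The slivers with $n-k<P$ have mass $O(E_n)$ by eq.(18). Thus eq.(14) becomes

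$$\rho_n=\sum_{i=0}^{P-1}w_{n-i}s^{-i}\,1_{B_i(n)}+\sum_{k:\,k+P\le n\le e_k}w_kD_k\chi_{k,n}+O(E_n). \tag{28}$$

For $g=0$ all $D_k$ and $E_n$ vanish, so every periodic state is uniform on each band. Conversely, for prescribed band masses, eq.(2) is a linear system for $b_0,\dots,b_{P-1}$ whose matrix is within $O(|\eta|)$ of the identity. The periodic states are therefore exactly the simplex of states described in [7, 8].

For a periodic state $\rho^*$ and a perturbation $g$, put $g_t=L_{b^*_{t-1}}\cdots L_{b_0^*}g$ and define the bounded linear functional

$$\mathcal J(g)=\sum_{t\ge0}\sigma_ts^{-t}\int|x|\,g_t\,dx . \tag{29}$$

*Theorem 2*: Let $s^P=2$ with $P\ge2$, and let $\zeta>0$. There are $C_2=C_2(s)$ and $\beta,\eta_1>0$, depending on $s$ and $\zeta$, such that for $0<|\eta|<\eta_1$ there is $r>0$ with the following property. Let $\rho^*$ be a periodic state whose central band has mass at least $1-\beta$ at time $0$. If $\rho_0=\rho_0^*+g$ is a density with $\|g\|<r$ and $|\mathcal J(g)|>\zeta\|g\|$, then for all large $n$

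$$\sup_{t\ge n}|h_t-h_t^\infty|\ge e^{-\gamma_+\sqrt n},\qquad \gamma_+^2=2\ln s\,\ln\frac{C_2}{|\eta|}. \tag{30}$$

These initial conditions form an open subset of the densities in the variation norm. For small $\zeta$ the set is nonempty and accumulates at $\rho_0^*$ (appendix B). Eqs.(19) and (30) together give eq.(4).

The difficulty in the proof is that different echoes might cancel. At band merging this can be excluded, because the sign of an echo does not depend on the sign of $D_k$.

*The sign of the echo*: There are numbers $G_{k,n}\in[C^{-1},C]$ such that

$$m_n-m_n^\infty=-\sum_{k:\,k\le n\le e_k}\tau_{n+1-k}\,G_{k,n}\,w_k|D_k|+O\big(E_n+|\eta|F(n)\big). \tag{31}$$

To prove this, let $\alpha_i(n)$ be the mass of $\rho_n$ in $B_i(n)$, and let $\mu_i(n)$ be the Lebesgue mean of $|x|$ over $B_i(n)$. Each sliver in eq.(28) is attached to a contact point and lies in a single band. Hence $\sum_i\alpha_i(n)=1-O(E_n)$ and

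$$m_n=\sum_i\alpha_i(n)\mu_i(n)+\sum_{k:\,k+P\le n\le e_k}w_kD_k\big(|y_{n-k}(n)|-\mu\big)+O(E_n), \tag{32}$$

where $\mu$ belongs to the band containing the sliver.

Consider the first sum. The densities are bounded, so $\alpha_{i+1}(n+1)\ge\alpha_i(n)-C|D_{n+1}|$, with band indices modulo $P$. Passing to the limit and using eq.(18), one gets $\alpha_i^\infty(n)\ge\alpha_i(n)-C|\eta|F(n)$. The limiting masses add up to one, so these one-sided bounds imply

$$|\alpha_i(n)-\alpha_i^\infty(n)|\le C\big(E_n+|\eta|F(n)\big).$$

Eqs.(10) and (18) give $|\mu_i(n)-\mu_i^\infty(n)|\le C|\eta|F(n)$. So the first sum equals $m_n^\infty$ up to the error allowed in eq.(31).

Now take a term of the second sum, and write $j=n-k$ and $y=y_j(n)$. Of the two bands meeting at $y$, the outer one has $\mu\ge|y|+C^{-1}$. The inner one, even if it is the central band, has $\mu\le|y|-C^{-1}$. By eq.(12) the sliver lies in the outer band exactly when $\sigma_j\operatorname{sgn}D_k=\operatorname{sgn}c_j$, that is, when $\operatorname{sgn}D_k=-\sigma_{j+1}$. In both cases

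$$D_k(|y|-\mu)=\sigma_{j+1}G_{k,n}|D_k|=-\tau_{j+1}G_{k,n}|D_k| .$$

The terms with $j<P$ are $O(E_n)$ and may be added with $G_{k,n}=1$. This proves eq.(31).

*One echo produces the next*: Let $\mathcal M$ be the set of integers congruent to $1$ modulo $P$. These are the birth times of the jumps of the heavy band. Take $\beta$ small and $r\le\beta$. By eqs.(16) and (21), $w_k\ge C^{-1}$ for $k\in\mathcal M$, and $w_k\le C\beta$ otherwise. Put

$$V_1(n)=\sum_{k\ge n,\ k\in\mathcal M}|D_k|,\qquad V_2(n)=\sum_{k\ge n,\ k\notin\mathcal M}|D_k|,\qquad V=V_1+\sqrt\beta\,V_2 .$$

Let $F_2(n)$ be the contribution to $F(n)$ of the jumps $k\notin\mathcal M$.

For $n\in\mathcal M$, summing eq.(11) gives a telescoping series, and by eq.(27)

$$\sum_{k\ge n,\ k\in\mathcal M}D_k=-\eta\sum_{i\ge0}\tau_is^{-i}\big(m_{n-1+i}-m_{n-1+i}^\infty\big).$$

Insert eq.(31). Each $k\in\mathcal M$ comes with the sign $\tau_i\tau_{n+i-k}=1$, so these terms cannot cancel. Keep only those with $i=1$ and estimate the terms with $k\notin\mathcal M$ by $F_2$. With a constant $\Gamma=\Gamma(s)>0$ this yields

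$$V_1(n)\ge|\eta|\Big[\Gamma\sum_{k\in\mathcal M:\ k\le n\le e_k}|D_k|-C\big(E_n+|\eta|F(n)+F_2(n)\big)\Big]\qquad(n\in\mathcal M). \tag{33}$$

*The first displacement*: By eq.(20), $|b_t-b_t^*|\le C|\eta|\|g\|$. Eq.(23) then gives $\|\rho_t-\rho_t^*-g_t\|_1\le Ct|\eta|\|g\|$. Since eq.(11) vanishes for the periodic sequence $b^*$,

$$D_1=-\eta\big[\mathcal J(g)+O(|\eta|\|g\|)\big].$$

So $V(1)\ge\zeta|\eta|\|g\|/2>0$ for small $|\eta|$. From here on $C$ may also depend on $\zeta$. With eq.(21),

$$\|g\|\le CV(1)/|\eta|,\qquad V(k)\le CV(1)\quad(k\in\mathbb Z). \tag{34}$$

*Comparison with the envelope*: Use the envelope of section 3 with $R=16/(\Gamma|\eta|)$. The parameters are chosen in this order: $\beta$ small and $W$ large, then $\eta_1$ small, then $\ell$ large depending on $\eta$. Finally $r$ is taken so small that $V(1)<\psi(\ell)$, which is possible by eq.(21).

Fix a horizon $\bar n\ge1$, and slide the envelope until it touches $V$. That is, let $\xi$ be the largest number such that

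$$V(n)\le\Psi(n):=\psi(n+\xi)\qquad(1\le n\le\bar n).$$

Then $\xi\le\xi_1$, where $\xi_1$ is defined by $\psi(1+\xi_1)=V(1)$ and does not depend on $\bar n$. Equality holds at some $n_0\in[1,\bar n]$, and $n_0+\xi>\ell$. Put $\delta=V(n_0)$ and $K=\log_s(1/\delta)=K(n_0+\xi)$.

By eqs.(34) and (25), $V(k)\le C\Psi(k)$ for all $k\le\bar n$, and $\theta^{n_0}\|g\|\le C\delta/|\eta|$. For $k\notin\mathcal M$ with $k\le\bar n$ one has $w_k\le C\beta$ and $|D_k|\le C\Psi(k)/\sqrt\beta$. Eq.(24) was derived term by term, so it applies to $F_2$ as well. Whenever $t\le\bar n$ and $s^{t-n}\le\Psi(t)$, it gives

$$F(n)\le C\Psi(t)+C\theta^{n_+}\|g\|,\qquad F_2(n)\le C\sqrt\beta\,\Psi(t). \tag{35}$$

First take $n=n_0$ and $t=\lfloor n_0-K\rfloor$. By eq.(25), $F(n_0)\le C\delta/|\eta|$, and so $V_2(n_0)\le C\delta$ by eq.(18). For small $\beta$ it follows that

$$V_1(n_0)\ge3\delta/4 .$$

Next consider the window $n_0+K-W\le n\le n_0+K+\log_s\kappa$. Every $k\in\mathcal M$ with $k\ge n_0$ has $|D_k|\le\delta$, so $e_k\ge n$ throughout this window. For large $\ell$ one has $K\ge W$ and $\theta^{K-W}\le|\eta|$. Apply eq.(35) with $t=n_0-W$, for which $\delta\le\Psi(t)\le e\delta$. Throughout the window it gives

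$$F(n)\le C\delta,\qquad F_2(n)\le C\sqrt\beta\,\delta,$$

with $C$ independent of $W$ and $\beta$. For large $W$ the window contains at least $W/(2P)$ elements of $\mathcal M$. One of them, now called $n$, satisfies $E_n\le C\delta/W$.

Suppose that $n_0+K\le\bar n$. Then eq.(26) gives $V_1(n)\le\Psi(n)\le2\delta/R\le\delta/4$. The sum in eq.(33) is therefore at least $V_1(n_0)-V_1(n)\ge\delta/2$. With the parameters chosen as above,

$$\frac{2\delta}R\ \ge\ V_1(n)\ \ge\ |\eta|\delta\Big[\frac\Gamma2-C\Big(\frac1W+|\eta|+\sqrt\beta\Big)\Big]\ \ge\ \frac{\Gamma|\eta|\delta}4=\frac{4\delta}R .$$

This is a contradiction, so the contact occurs at a time $n_0>\bar n-K$.

Now $\delta\ge\psi(\bar n+\xi_1)$ and $K\le K(\bar n+\xi_1)$. Since $V$ is nonincreasing,

$$V(n)\ge\psi(\bar n+\xi_1)\qquad\text{whenever } n\le\bar n-K(\bar n+\xi_1).$$

The constants in the rest of the proof may depend on the solution. For a given large $n$ one can choose $\bar n=n+O(\sqrt n)$. Hence $V(n)\ge A'e^{-\gamma\sqrt n}$ with $A'>0$.

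Finally, eq.(11) applied to $b-b^\infty$ gives $V(n+1)\le C\sum_{t\ge n}|h_t-h_t^\infty|$. By eq.(19) the terms with $t\ge4n$ add up to $O(\sqrt n\,e^{-2\gamma_-\sqrt n})$. This is negligible, because $2\gamma_->\gamma$ for small $|\eta|$. So one of the remaining $3n$ terms is at least a positive constant times $n^{-1}e^{-\gamma\sqrt n}$. Eq.(30) follows with $C_2=32/\Gamma$. ∎

# 5 Conclusion

At admissible slopes and weak coupling, the global stability suggested in [7] holds for the full nonlinear equation. Every density of bounded variation approaches a state whose period divides the number of bands, and no other collective motion occurs. This carries Keller's result from the mixing case through the whole band cascade. It includes the merging points, where the bands touch and can exchange mass.

At those points the decay is in general slower than any exponential, so it is not governed by a stable eigenvalue of the linearized equation. The term responsible, shown in eq.(31), is of first order in the displacements but depends on their moduli. Its delay also diverges as the perturbation tends to zero.

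The lower bound has been proved only at band merging, and only near states with one dominant band. I have not decided whether eq.(19) is sharp for the other states and slopes. The coupling threshold depends on $s$, and nothing is claimed for slopes that are not admissible or for finite $N$.

# Appendix A

*Renormalization*: Let $s\le\sqrt2$, and mark quantities for the slope $s^2$ by a tilde. On $|x|\le1/s$ one has $T_1^2(x)=1-s+s^2|x|$. Therefore

$$c_{2j+1}=-(s-1)\tilde c_j,\qquad c_{2j}=(1-c_{2j+1})/s>0,\qquad \sigma_{2j}=-\sigma_{2j+1}=\tilde\sigma_j,$$

and $\Theta(z)=(1-z/s)\tilde\Theta(z^2)$. Thus eq.(3) says that the critical orbit for the slope $s^P$ is eventually fixed. That orbit avoids $0$, since otherwise $0$ would be periodic and hence fixed. So $c_j\ne0$ for all $j$.

For the slope $2$ the orbit is $1,-1,-1,\dots$ and $\Theta(z)=(1-z)/(1-z/2)$. The band structure of section 4 and eq.(27) follow by induction.

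*Proof of eq.(9)*: The link between $\Theta$ and the spectrum is classical (see [14]). By renormalization it suffices to treat $\sqrt2<s\le2$. Then $T_1$ is exact, and $L_1^n\varphi$ converges in $L^1$ for every integrable $\varphi$ on $[c_1,1]$ [15].

Summing the identity $\sigma_{j+1}s^{-j-1}c_{j+1}-\sigma_js^{-j}c_j=\sigma_{j+1}s^{-j-1}$ over $j$ gives $\Theta(1)=0$. Put

$$\varphi_z=\sum_{j\ge0}\sigma_j(z/s)^j\,1_{[c_1,c_j]}.$$

This function equals $1$ just to the left of $x=1$, so it is not zero. Applying $L_1$ term by term gives

$$zL_1\varphi_z-\varphi_z=\Theta(z)\big[(z/s-1)1_{[c_1,1]}-(z/s)1_{[c_1,c_2]}\big].$$

A zero of $\Theta$ with $|z|\le1$ makes $1/z$ an eigenvalue, and the convergence of $L_1^n\varphi_z$ forces $z=1$. A double zero at $z=1$ would give $L_1\partial_z\varphi=\partial_z\varphi-\varphi$ there. This is impossible, since $L_1$ does not increase the $L^1$ norm.

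For general $P$, the zeros in the closed unit disc are therefore the $P$-th roots of unity, and they are simple. The coefficients of $\Theta$ then sum to zero on each residue class modulo $P$. Hence $\lambda_j=-\sum_{l\ge1}\sigma_{j+lP}s^{-j-lP}=O(s^{-j})$.

*Proof of eq.(7)*: Choose $j_1$ with $\sum_{j\ge j_1}s^{-j/2}\le1/4$. For small $|\eta|$, every jump with $n-k<j_1$ lies outside $(-\kappa,\kappa)$. Normalization gives $\rho_n(0)\le1/(2\kappa)+|\rho_n'|((-\kappa,\kappa))$. So by eq.(6)

$$w_{n+1}\le\frac1{s\kappa}+\frac2s\sum_{j=j_1}^{n-1}s^{-j}w_{n-j}+2s^{-n-1}\|\rho_0\| .$$

Induction yields $w_n\le2/(s\kappa)+4s^{-n/2}\|\rho_0\|$. Inserting this into eq.(6) proves eq.(7).

# Appendix B

*A perturbation covered by Theorem 2*: Let $[-q,q]$ be the central band of $\rho_0^*$, so that $q\ge3\kappa$. Take $g(x)=\operatorname{sgn}(|x|-q/2)$ on this band and $g=0$ elsewhere. Then

$$\int g\,dx=0,\qquad \|g\|=6,\qquad \int|x|g\,dx=q^2/2 .$$

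For $1\le t\le P$ the function $g_t$ is supported in the band $B_{t-1}(t)$ of the state $\rho^*$, and it is odd about the midpoint of that band. Since $\int xg_{t+1}\,dx=-s\int|x|g_t\,dx$, one finds $\int|x|g_t\,dx=\sigma_ts^tq^2/2$ for $0\le t<P$.

The function $g_P$ is odd about $0$. It contributes nothing to eq.(29), and $g_{P+1}=0$. Therefore $\mathcal J(g)=Pq^2/2$. For $\zeta\le\kappa^2$, all sufficiently small nonzero multiples of $g$ satisfy the hypotheses of Theorem 2.
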